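# A short proof of the optimal Sobolev growth theorem for the quadratic Szegő equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thirouin proved that the quadratic Szegő equation is globally well posed in $BMO_+\cap H^s$, that Sobolev norms grow at most exponentially, and that exponential growth occurs. We give a short proof of the whole theorem. Its main new ingredient is an identity for the flux of mass through a sharp Fourier cutoff. This identity treats all $s>0$ at once, and removes the need for Peller's trace-class theorem and the Brezis–Gallouët inequality. It also shows that, for every $s$, the growth rate is controlled by the $BMO$ norm of the data alone.

## 1. Introduction

Give $\mathbb T$ its normalized measure. Write $z=e^{ix}$, $(f|g)=\int f\bar g$ and $\|f\|=\|f\|_{L^2}$. A subscript $+$ means that the negative Fourier coefficients vanish, and $\Pi:L^2\to L^2_+$ is the orthogonal projection. The quadratic Szegő equation is

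$$
i\dot u=F(u):=2J\,\Pi(|u|^2)+\bar J u^2,\qquad J=J(u):=(u^2|u). \tag{1}
$$

For $u\in L^2_+$ put

$$
\|u\|_{H^s}^2=\sum_{n\ge0}(1+n)^{2s}|\hat u(n)|^2,\qquad 
\|u\|_*=\sup\{|(\phi|u)|:\ \phi\in L^2_+,\ \|\phi\|_{L^1}\le1\}.
$$

We use two classical facts about Hardy spaces [G, Chapters II and VI].

* **Fefferman duality.** $BMO_+=\{u\in L^2_+:\|u\|_*<\infty\}$, and this space is the dual of $L^1_+$. We need this only to identify the space and its weak-$*$ topology. By Hahn–Banach, $\|u\|_*=\inf\{\|b\|_{L^\infty}:\Pi b=u\}$, which is the $BMO$ norm used in [T1].
* **Riesz factorization.** Every $\phi\in L^1_+$ is a product $fg$ with $f,g\in L^2_+$ and $\|f\|\|g\|=\|\phi\|_{L^1}$.

**Theorem.** *Let $s\ge0$ and $u_0\in BMO_+\cap H^s_+$.*

**(a)** *Equation (1) has a unique solution $u\in C(\mathbb R,H^s_+)\cap C_{w*}(\mathbb R,BMO_+)$ with $u(0)=u_0$. It satisfies $\|u(t)\|_*\le\sqrt2\,\|u_0\|_*$ and, if $s\ge\frac12$, $\|u(t)\|_{H^{1/2}}\le\|u_0\|_{H^{1/2}}$. Two solutions with $\|u_0\|_*,\|v_0\|_*\le R$ satisfy*

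$$\|u(t)-v(t)\|\le e^{80R^4|t|}\|u_0-v_0\|.$$

**(b)** *For every $\sigma\in(0,s]$ and $t\in\mathbb R$,*

$$\|u(t)\|_{H^\sigma}\le C_\sigma\|u_0\|_{H^\sigma}\,e^{B|t|},\qquad B=2^{2\sigma+3}\|u_0\|_*^4 .$$

**(c)** *The solution with the smooth initial value*

$$u_0=\frac{4-i\sqrt2}{6}+\frac{iz}{2-\sqrt2\,z}$$

*satisfies $\|u(t)\|_{H^\sigma}\asymp e^{\sqrt3(\sigma-1/2)|t|}$ on $\mathbb R$ for every $\sigma>\frac12$.*

Here $\asymp$ denotes two-sided bounds with constants depending only on the Sobolev index.

### What was known

The best previous result is Thirouin's [T1, Theorem 1]. It asserts (a), (b) and the existence of exponentially growing solutions, without explicit constants. There the rate $B$ depends on $\sigma$ and on $\|u_0\|_*$ if $\sigma<1$, on $\|u_0\|_{H^{1/2}}$ if $\sigma=1$, and on $\|u_0\|_{H^\sigma}$ if $\sigma>1$. Since $\|u_0\|_*\le\|u_0\|_{H^{1/2}}$ by (2) below, the theorem above contains his in full.

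The later papers [T2, T3] build on that theorem to classify traveling waves and to find further conservation laws and growing solutions. I know of no proof of it other than the one in [T1].

### What is new

The flux estimate (Lemma 1) is new, as is the control of $B$ by the $BMO$ norm for $\sigma\ge1$. The two proofs compare as follows.

| Step | In [T1] | Here |
|---|---|---|
| Global smooth solutions | Tame product estimates and the Brezis–Gallouët inequality | Lemma 1 and the $BMO$ bound |
| Growth bound, $\sigma<1$ | Stability under translations and difference norms | The same argument |
| Growth bound, $\sigma=1$ | A separate energy estimate | The same argument |
| Growth bound, $\sigma>1$ | Conserved trace norm, Peller's theorem and Besov embeddings, following [GG] | The same argument |
| Growing solution | Finite-rank Hankel operators, root and turning-point analysis, and a quadrature | Direct substitution and $\ddot y=3y$ |

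Several ideas are borrowed, and all are proved below.

* Lemma 3 is Thirouin's $L^2$ stability estimate.
* Lemma 4 is his $BMO$ bound, with his Lax pair reduced to one scalar identity.
* The approximation scheme in Section 4 follows Gérard and Koch [GK], as does [T1].
* The rational ansatz in Section 5, and the idea of reducing it by conservation laws, come from Xu [X] and [T1]. The initial value in (c) is chosen to satisfy Thirouin's condition $|J|^2=\|u\|^6$.

## 2. Preliminaries

For $u\in BMO_+$ we have

$$
\|u\|\le\|u\|_*\le\|u\|_{H^{1/2}},\qquad \|u\|_{L^4}^2\le\sqrt2\,\|u\|_*\|u\|,\qquad |J(u)|\le\|u\|_*^3. \tag{2}
$$

The first inequality follows by testing with $\phi=u$. The second follows from Riesz factorization and Cauchy–Schwarz applied to $(fg|u)=\sum_{j,k}\hat f(j)\hat g(k)\overline{\hat u(j+k)}$. For the third, every polynomial $\phi$ in $z$ satisfies

$$\Big|\int\phi\,|u|^2\Big|=|(u\phi|u)|\le\|u\|_*\|u\|\|\phi\|.$$

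So the Fourier coefficients of $|u|^2$ of nonnegative index have $\ell^2$ norm at most $\|u\|_*\|u\|$, and those of negative index are their conjugates. The last inequality follows by testing with $\phi=u^2$.

**Solutions.** A *solution* on an interval $I\ni0$ is a function in $C(I,L^2_+)\cap C_{w*}(I,BMO_+)$ satisfying (1) in integral form.

A function in $C(I,L^2_+)$ lies in $C_{w*}(I,BMO_+)$ exactly when $\|u(t)\|_*$ is locally bounded. This follows from the uniform boundedness principle and the density of $L^2_+$ in $L^1_+$. By (2), such a function is continuous in $L^4$. Since $F:L^4_+\to L^2_+$ is Lipschitz on bounded sets, every solution belongs to $C^1(I,L^2_+)$.

We call a solution *regular* if it belongs to $C^1(I,H^1_+)$. Throughout, $H^1$ is the Sobolev space.

**Conservation laws.** Every solution conserves $Q=\|u\|^2$, because $(F(u)|u)=3|J|^2$ is real. Regular solutions also conserve $|J|$ and $M=(Du|u)$, where $D=-i\partial_x$. Indeed, using $2uDu=D(u^2)$,

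$$
\begin{aligned}
\tfrac12\dot M&=\operatorname{Im}(F(u)|Du)=\operatorname{Im}\big[J(Du|u^2)+\bar J(u^2|Du)\big]=0,\\
\tfrac12\tfrac{d}{dt}|J|^2&=\operatorname{Re}\big[2\bar J(u\dot u|u)+\bar J(u^2|\dot u)\big]=\operatorname{Re}(F(u)|\dot u)=0 .
\end{aligned}
$$

In particular they conserve $\|u\|_{H^{1/2}}^2=Q+M$.

## 3. Three estimates

### The flux through a Fourier cutoff

Let $P_N$ be the orthogonal projection onto frequencies $\ge N$.

**Lemma 1.** *For every solution and every integer $N\ge1$,*

$$\Big|\frac d{dt}\|P_{2N}u\|^2\Big|\le4\,|J|\,\|u\|_*\,\|P_Nu\|^2 .$$

*Proof.* Put $h=P_Nu$ and $g=P_{2N}u$. They differ from $u$ by polynomials, so they lie in $L^4$. By (1),

$$\tfrac12\tfrac d{dt}\|g\|^2=\operatorname{Im}(F(u)|g)=\operatorname{Im}\Big(\bar J\big[(u^2|g)-2(ug|u)\big]\Big).$$

The polynomial $(u-h)^2$ has degree less than $2N$, so $(u^2|g)=2(uh|g)-(h^2|g)$. The functions $ug$ and $h^2$ have only frequencies $\ge2N$, so $(ug|u)=(ug|g)$ and $(h^2|g)=(h^2|u)$. Therefore

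$$
\tfrac12\tfrac d{dt}\|g\|^2=\operatorname{Im}\Big(\bar J\Big[2\big(u\,\big|\,g\,\overline{(h-g)}\big)-(h^2|u)\Big]\Big). \tag{3}
$$

Since $h-g$ is a polynomial of degree less than $2N$, the function $g\,\overline{(h-g)}$ belongs to $L^2_+$. So does $h^2$. By the definition of $\|u\|_*$, the square bracket in (3) has modulus at most

$$\|u\|_*\big(2\|g\|\|h-g\|+\|h\|^2\big)\le2\|u\|_*\|h\|^2,$$

where we used $\|g\|^2+\|h-g\|^2=\|h\|^2$. ∎

**Corollary 2.** *Let $\sigma>0$, and let $u$ be a solution on $I$ with $\|u(t)\|_*\le R$ and $u(0)\in H^\sigma$. Then $u\in C(I,H^\sigma_+)$ and*

$$\|u(t)\|_{H^\sigma}\le C_\sigma\|u(0)\|_{H^\sigma}\exp\big(2^{2\sigma+1}R^4|t|\big).$$

*Proof.* Define

$$S(u)=\|u\|^2+\sum_{k\ge1}4^{k\sigma}\|P_{2^k}u\|^2 .$$

The weight of $|\hat u(n)|^2$ in $S$ is $1+\sum_{2\le 2^k\le n}4^{k\sigma}\asymp(1+n)^{2\sigma}$. Thus $S^{1/2}$ is an equivalent Hilbert norm on $H^\sigma_+$.

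Let $S_K$ be the same expression with the sum restricted to $k\le K$. Lemma 1, (2) and the conservation of $\|u\|$ give

$$\Big|\frac d{dt}S_K(u)\Big|\le4R^4\sum_{k=1}^K4^{k\sigma}\|P_{2^{k-1}}u\|^2\le4^{\sigma+1}R^4S_K(u).$$

Apply Gronwall's lemma and let $K\to\infty$ to get

$$S(u(t))\le \exp\big(4^{\sigma+1}R^4|t-t'|\big)\,S(u(t'))\qquad(t,t'\in I).$$

Taking $t'=0$ proves the bound. Hence $u$, being continuous in $L^2$, is weakly continuous in $H^\sigma$. The same inequality shows that $S(u(t))$ is continuous in $t$. In a Hilbert space, weak continuity and continuity of the norm imply strong continuity. ∎

### Stability in $L^2$

**Lemma 3.** *If $u,v$ are solutions on $I$ with $\|u(t)\|_*,\|v(t)\|_*\le R$, then*

$$\|u(t)-v(t)\|\le e^{20R^4|t|}\|u(0)-v(0)\|.$$

*Proof.* Put $w=u-v$, $m=u+v$, $J=J(u)$ and $\delta=J(u)-J(v)=(mw|u)+(v^2|w)$. Hölder's inequality and (2) give $|\delta|\le3\sqrt2R^2\|w\|$. We have

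$$F(u)-F(v)=\Pi\big((J\bar m+\bar Jm)w\big)+J\,\Pi(m\bar w)+\big[2\delta\,\Pi(|v|^2)+\bar\delta v^2\big].$$

Take the inner product with $w$. The first term gives a real number. The second gives $J(m|w^2)$, of modulus at most $2R^4\|w\|^2$. The third gives at most $3\sqrt2R^2|\delta|\|w\|\le18R^4\|w\|^2$ in modulus. Hence $\frac12\big|\frac d{dt}\|w\|^2\big|\le20R^4\|w\|^2$, and Gronwall's lemma applies. ∎

### The $BMO$ bound

**Lemma 4.** *A regular solution satisfies $\|u(t)\|_*\le\sqrt2\,\|u_0\|_*$, where $u_0=u(0)$.*

*Proof.* Consider the linear equation in $L^2_+$

$$
i\dot f=\Pi\big((\bar Ju+J\bar u)f\big). \tag{4}
$$

Since $H^1\subset L^\infty$, the operator on the right is bounded, self-adjoint and norm-continuous in $t$. So (4) can be solved on $I$ with any value prescribed at any time, and it preserves $\|f\|$.

Put $\psi=\bar uf$, $\psi_+=\Pi\psi$ and $\psi_-=\psi-\psi_+$. Then $i\dot f=\bar Juf+J\psi_+$. Since $zf^2\in L^1_+$, the projection in $F(u)$ can be dropped from $(zf^2|F(u))$. Thus

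$$
\begin{aligned}
i\frac d{dt}(zf^2|u)&=\int 2zf\bar u\,(\bar Juf+J\psi_+)-\int zf^2\big(2\bar J|u|^2+J\bar u^2\big)\\
&=J\int z\psi\,(2\psi_+-\psi)=J\int z\,(\psi_+^2-\psi_-^2)=0,
\end{aligned}
$$

because $z\psi_+^2$ has only frequencies $\ge1$ and $z\psi_-^2$ has only frequencies $\le-1$. By polarization, $(zfg|u)$ is constant for any two solutions $f,g$ of (4).

Since $u_0\in L^\infty$, the inequality $|(\phi|u_0)|\le\|u_0\|_*\|\phi\|_{L^1}$ extends by density to all $\phi\in L^1_+$. Solving (4) from time $t$ to time $0$ therefore gives

$$|(zfg|u(t))|\le\|u_0\|_*\|f\|\|g\|\qquad\text{for all }f,g\in L^2_+ .$$

Finally, write $g=\hat g(0)+zg_1$ with $g_1\in L^2_+$, and recall that $\|u(t)\|=\|u_0\|\le\|u_0\|_*$. Then

$$|(fg|u(t))|\le\|u_0\|_*\|f\|\big(|\hat g(0)|+\|g_1\|\big)\le\sqrt2\,\|u_0\|_*\|f\|\|g\|.$$

Riesz factorization finishes the proof. ∎

## 4. Proof of (a) and (b)

Since $H^1$ is an algebra, $F:H^1_+\to H^1_+$ is Lipschitz on bounded sets. For data in $H^1_+$, Picard's theorem gives a regular solution, which continues as long as its $H^1$ norm stays bounded. By Lemma 4 and Corollary 2 with $\sigma=1$, this solution is global.

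Now let $u_0\in BMO_+$, and let $u_0^n$ be its Fejér means. These polynomials converge to $u_0$ in $L^2$. Fejér summation is a self-adjoint Fourier multiplier which contracts $L^1$ and $H^{1/2}$. Hence

$$\|u_0^n\|_*\le\|u_0\|_*,\qquad\|u_0^n\|_{H^{1/2}}\le\|u_0\|_{H^{1/2}},$$

where the last norm may be infinite. The corresponding global regular solutions satisfy

$$
\|u^n(t)\|_*\le\sqrt2\,\|u_0\|_*,\qquad\|u^n(t)\|_{H^{1/2}}\le\|u_0\|_{H^{1/2}}. \tag{5}
$$

By Lemma 3, $u^n$ converges in $L^2$, locally uniformly in time, to some $u\in C(\mathbb R,L^2_+)$. Both norms in (5) are lower semicontinuous on $L^2_+$, so $u$ satisfies (5) too. By (2), the convergence also holds in $L^4$, locally uniformly in time. We can therefore pass to the limit in

$$u^n(t)=u_0^n-i\int_0^tF(u^n(\tau))\,d\tau,$$

and $u$ is a global solution.

Lemma 3, applied on compact intervals, gives uniqueness. Applied with $\sqrt2R$ in place of $R$, it gives the Lipschitz bound. Corollary 2 with $R=\sqrt2\|u_0\|_*$ gives continuity in $H^s$ when $s>0$, and the estimate (b). ∎

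## 5. Proof of (c)

For $b,c\in\mathbb C$ and $|p|<1$ consider

$$u=b+ck_p,\qquad k_p=\frac z{1-pz}=\sum_{n\ge1}p^{n-1}z^n .$$

Put $r=1-|p|^2$ and $\mu=u(\bar p)=b+c\bar p/r$. For $n\ge1$, the $n$-th Fourier coefficient of $|u|^2$ is $\sum_{j\ge0}cp^{n+j-1}\overline{\hat u(j)}=c\bar\mu\,p^{n-1}$. Hence $\Pi(|u|^2)=Q+c\bar\mu k_p$, and

$$
Q=|b|^2+\frac{|c|^2}r,\qquad M=\frac{|c|^2}{r^2},\qquad J=\big(u\,\big|\,\Pi(|u|^2)\big)=bQ+\frac{|c|^2}r\,\mu . \tag{6}
$$

Since $\partial_pk_p=k_p^2$, comparing the coefficients of $1$, $k_p$ and $k_p^2$ shows that $u$ is a regular solution of (1) whenever

$$
i\dot b=2JQ+\bar Jb^2,\qquad i\dot c=2(J\bar\mu+\bar Jb)\,c,\qquad i\dot p=\bar Jc. \tag{7}
$$

This is a real-analytic ODE on $\mathbb C^2\times\{|p|<1\}$. Take its maximal solution with

$$b(0)=\frac{4-i\sqrt2}6,\qquad c(0)=\frac i2,\qquad p(0)=\frac1{\sqrt2},$$

which corresponds to the initial value in (c). By (6), $Q=M=J=1$ at $t=0$. So $Q=M=|J|=1$ throughout, and (6) becomes

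$$|c|=r,\qquad|b|^2=1-r,\qquad J=(1+r)b+c\bar p .$$

Set $\gamma=\bar Jc\bar p/r$. Then $|\gamma|^2=1-r$ and $1-r\gamma=(1+r)\bar Jb$. Taking squared moduli in the last identity gives

$$1-2r\operatorname{Re}\gamma+r^2(1-r)=(1+r)^2(1-r).$$

Therefore

$$\operatorname{Re}\gamma=r-\tfrac12,\qquad(\operatorname{Im}\gamma)^2=\tfrac34-r^2 .$$

By (7), $\dot r=-2\operatorname{Re}(\bar p\dot p)=-2r\operatorname{Im}\gamma$. Also $\gamma(0)=i/\sqrt2$. Thus $y=1/r$ satisfies

$$\dot y^2=3y^2-4,\qquad y(0)=2,\qquad\dot y(0)=2\sqrt2 .$$

Differentiating gives $\dot y\,(\ddot y-3y)=0$. Since $y$ is real-analytic and nonconstant, $\ddot y=3y$. Hence

$$y(t)=2\cosh(\sqrt3\,t)+\sqrt{8/3}\,\sinh(\sqrt3\,t)\asymp e^{\sqrt3|t|}.$$

So $|p|$ stays away from $1$ on bounded time intervals. As $|b|,|c|\le1$, the solution of (7) is global.

Finally, for $\sigma>\frac12$ the elementary estimate $\sum_{n\ge1}(1+n)^{2\sigma}(1-r)^{n-1}\asymp r^{-1-2\sigma}$, valid for $0<r\le1$, yields

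$$\|u(t)\|_{H^\sigma}^2=|b|^2+r^2\sum_{n\ge1}(1+n)^{2\sigma}(1-r)^{n-1}\asymp r^{1-2\sigma}\asymp e^{\sqrt3(2\sigma-1)|t|}.$$

This proves (c) and completes the proof of the theorem. ∎

**Remark.** If $u$ solves (1), so does $\lambda u(\lambda^4t)$ for every $\lambda>0$. Rescaling the solution in (c) shows that, for each $\sigma>\frac12$, the rate $B$ in (b) is optimal up to a factor depending only on $\sigma$. We do not claim that the factor $2^{2\sigma+3}$ is sharp.
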